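# When is global cohomology a direct summand of adelic cohomology?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a global field $k$. Gillibert, Gillibert, Gillibert and Ranieri gave a sufficient condition for the image of $H^1(k,A[n])$ to be a direct summand of $H^1(\mathbf A,A[n])$. We compute the exact obstruction, with no hypothesis on $A$, $k$ or $n$. The image is a direct summand for all elliptic curves over all global fields if and only if $n$ is cube-free. It is one for all elliptic curves over $\mathbb Q$ if and only if $8\nmid n$ and $27\nmid n$. For 100% of elliptic curves, we decompose adelic cohomology into a free hyperbolic module of finite rank and a part that does not contribute to the Selmer group. At level $p^\infty$, we identify the fine Selmer group as the further obstruction to splitting.

## 1. Introduction

Let $A$ be an abelian variety over a global field $k$, with dual $A^t$. All cohomology is fppf cohomology. We use the following notation.

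- $P_n=H^1(\mathbf A,A[n])$ is the restricted product of the groups $H^1(k_v,A[n])$.
- $I_n$ is the image of the localisation map $\beta=\beta_n:H^1(k,A[n])\to P_n$.
- $L_n\subset P_n$ is the image of $A(\mathbf A)=\prod_vA(k_v)$ under the Kummer map $\delta_n$.
- $X_n=\text{Ш}^1(k,A[n])$ and $Y_n=\text{Ш}^2(k,A[n])$ are the groups of everywhere locally trivial classes.

A superscript $t$ denotes the same object for $A^t$, and $\vee$ denotes the Pontryagin dual. Note that $L_n\cap I_n\cong\mathrm{Sel}_n(A)/X_n$.

### Previous results

For an elliptic curve, Poonen and Rains [PR] constructed a quadratic form $Q$ on $P_n$ for which $L_n$ and $I_n$ are maximal isotropic. Bhargava, Kane, Lenstra, Poonen and Rains [BKLPR] modelled $\mathrm{Sel}_n$ as the intersection of two maximal isotropic direct summands of a hyperbolic module $(\mathbb Z/n)^{2d}$. They proved that $L_n$ is a direct summand of $P_n$, and conjectured that $I_n$ is one for 100% of elliptic curves ordered by height.

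This conjecture was proved by F. Gillibert, J. Gillibert, P. Gillibert and G. Ranieri [GGGR]. To my knowledge, their results are the best available:

1. If $X_m=X_m^t=0$ for all $m\mid n$, then $I_n$ is a direct summand (Theorem 1.1).
2. For every elliptic curve over $\mathbb Q$, $I_n$ is a direct summand when $\gcd(n,6)=1$ (Corollary 1.3).
3. There are counterexamples over number fields for $n=p^3$, where $p\equiv2\pmod 3$ is a large prime (Theorem 1.4).
4. For an elliptic curve with all $X_{p^r}=0$, the image at level $p^\infty$ is a pure subgroup. The authors did not expect it to be a direct summand (Remark 2.8).

### New results

For $m\mid n$, let $\iota:A[m]\to A[n]$ be the inclusion and let $\pi:A[n]\to A[m]$ be multiplication by $n/m$. We use the same letters for the induced maps. For a field $K\supset k$, let
$$\partial_b:H^1(K,A[a])\to H^2(K,A[b])$$
be the connecting map of $0\to A[b]\to A[ab]\to A[a]\to0$. Put
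$$\mathrm{Ob}_{n,m}=(I_n\cap mP_n)/mI_n .$$

**Theorem A.** *Let $A$, $k$ and $n$ be arbitrary. For every $m\mid n$, the group $\mathrm{Ob}_{n,m}$ is canonically isomorphic to the middle homology of the complex of finite groups*
$$X_n\xrightarrow{\ \phi\ }X_m\oplus Y_m\xrightarrow{\ \psi\ }Y_n,\qquad \phi(z)=(\pi z,\partial_mz),\quad\psi(x,y)=\partial_nx-\iota y.\tag{$*$}$$
*Moreover, the following are equivalent:*

1. *$I_n$ is a direct summand of $P_n$.*
2. *The complex $(*)$ is exact for every $m\mid n$.*
3. *$I_n$ has a compact open complement in $P_n$.*
4. *$I_n^t$ is a direct summand of $P_n^t$.*

**Corollary B.**

1. *If $\pi:X_n\to X_m$ and $\pi:X_n^t\to X_m^t$ are onto for all $m\mid n$, then $I_n$ is a direct summand. In particular, it suffices that $X_{p^j}=X^t_{p^j}=0$ whenever $p$ is prime and $p^{j+1}\mid n$.*
2. *If $X_n=X_n^t=0$, then $\mathrm{Ob}_{n,m}\cong X_m\oplus(X_m^t)^\vee$. So when $\beta_n$ and $\beta_n^t$ are injective, the hypothesis of [GGGR, Theorem 1.1] is also necessary.*
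3. *For an elliptic curve over a number field, identify $Y_m$ with $X_m^\vee$. Then $\phi(z)=(\pi z,\langle z,\cdot\rangle_{\rm CT})$, where $\langle\ ,\ \rangle_{\rm CT}$ is the Cassels–Tate pairing, and*
$$\#\mathrm{Ob}_{n,m}=\bigl(\#X_m/\#\phi(X_n)\bigr)^2 .$$

The Cassels–Tate term is essential. In §7 we give a curve over $\mathbb Q(i)$ for which $I_8$ is a direct summand, although $X_4\neq0$ and $\pi:X_8\to X_4$ is zero.

**Theorem C.**

1. *$I_n$ is a direct summand for every elliptic curve over every global field if and only if $n$ is cube-free.*
2. *$I_n$ is a direct summand for every elliptic curve over $\mathbb Q$ if and only if $8\nmid n$ and $27\nmid n$.*

Even when $I_n$ is a direct summand, the arithmetic differs from the model of [BKLPR], because $P_n$ is in general not free over $\mathbb Z/n$. The next theorem removes this discrepancy. A *free normal form* is a decomposition of topological groups
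$$P_n=V\perp(L'\oplus I'),\qquad L_n=Z\oplus L',\qquad I_n=W\oplus I',$$
where $(V,Q)\cong\bigl((\mathbb Z/n)^{2d},\frac1n\sum x_iy_i\bigr)$ and $Z,W\subset V$ are free maximal isotropic submodules. In such a decomposition, $L_n\cap I_n=Z\cap W$.

**Theorem D.** *Let $A=E$ be an elliptic curve over a global field.*

1. *If $I_n$ is a direct summand, then it has a compact open maximal isotropic complement.*
2. *Let $n=p^r$ and suppose that $\beta_n$ is injective. A free normal form exists if and only if $E(k)[n]$ is a free $\mathbb Z/n$-module, possibly zero. One can then take $d=\dim_{\mathbb F_p}\mathrm{Sel}_p(E)$.*

For 100% of elliptic curves over $k$ we have $X_n=0$ and $E(k)_{\rm tors}=0$ [BKLPR, §§5–6]. So 100% of them admit a free normal form.

Finally, let $I_\infty\subset P_\infty$ be the direct limit of the inclusions $I_{p^r}\subset P_{p^r}$. The *fine Selmer group* is
$$R_p(A)=\ker\Bigl(H^1(k,A[p^\infty])\to\prod_vH^1(k_v,A[p^\infty])\Bigr).$$

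**Theorem E.** *Suppose that $X_{p^r}=X^t_{p^r}=0$ for all $r$. Then $I_\infty$ is a direct summand of $P_\infty$ if and only if $R_p(A^t)=0$.*

*Among elliptic curves over $\mathbb Q$ ordered by height, $I_\infty$ is a direct summand for a positive proportion when $p=3$. It fails to be one for a set of lower density at least $1/7$ when $p=2$.*

## 2. Standard facts

**(F1) Kummer theory.** The subgroup $L_n$ is compact and open, and $P_n/L_n=\bigoplus_vH^1(k_v,A)[n]$. We have $\pi\delta_n=\delta_m$. Both $\iota\pi$ and $\pi\iota$ are multiplication by $n/m$. The kernel of $\iota$ on $H^1(K,A[m])$ is $\delta_m(A(K)[n/m])$. Each $\partial_b$ factors through $H^1(K,A)$, so it kills Kummer classes.

**(F2) Duality** ([Mi, Chapters I and III], [GA], [Če]). The sum of the local cup products makes $P_n$ and $P_n^t$ Pontryagin dual, with $L_n^\perp=L_n^t$ and $I_n^\perp=I_n^t$. The subgroup $I_n$ is discrete and cocompact. The groups $Y_n$ and $X_n^t$ are finite and dual to each other. In both dualities, $\iota$ is adjoint to $\pi$. The group $\mathrm{Sel}_n(A)$ is finite.

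**(F3) The Cassels–Tate pairing** ([Cr1, proof of Theorem 4]). Let $k$ be a number field, $x\in X_a$ and $x'\in X_b^t$. The pairing of $\partial_bx\in Y_b$ with $x'$ is the Cassels–Tate pairing of their images in $\text{Ш}(A)$ and $\text{Ш}(A^t)$. For elliptic curves this pairing is alternating.

**(F4) Vanishing.** For an elliptic curve over any global field, $X_p=0$ for every prime $p$ [PR, §3]. For an elliptic curve over $\mathbb Q$, $X_{p^r}=0$ for all $p\ge5$ and all $r$ [PRV].

**(F5) Purity** ([GGGR, Lemma 2.2]). A subgroup $J$ of an abelian group $M$ killed by $n$ is a direct summand if and only if $J\cap mM=mJ$ for all $m\mid n$. In particular, free $\mathbb Z/n$-submodules are direct summands.

**(F6) The quadratic form** ([PR, §4], [BKLPR, §6]). For an elliptic curve $E$, let
$$1\to\mathbb G_{\rm m}\to\mathcal G_n\to E[n]\to0$$
be the theta group of $\mathcal O(n\cdot O)$. Let $q_n:H^1(k_v,E[n])\to\mathrm{Br}(k_v)\subset\mathbb Q/\mathbb Z$ be its connecting map. The sum $Q$ of these maps is a continuous quadratic form on $P_n$. Its bilinear form $\langle\ ,\ \rangle$ is, up to sign, the pairing of (F2). Both $L_n$ and $I_n$ are *maximal isotropic*: each equals its own annihilator, and $Q$ vanishes on each.

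## 3. The obstruction

As in [GGGR], we test for direct summands by purity. The new ingredient is the following description of $H^1(K,A[n])/m$.

**Lemma 3.1.** *For every field $K\supset k$ and every $m\mid n$, the sequence*
$$H^1(K,A[n])\xrightarrow{m}H^1(K,A[n])\xrightarrow{\phi}H^1(K,A[m])\oplus H^2(K,A[m])\xrightarrow{\psi}H^2(K,A[n])$$
*is exact, where $\phi$ and $\psi$ are given by the formulas in $(*)$.*

*Proof.* Consider the exact sequences
$$0\to A[m]\to A[mn]\xrightarrow{\mu}A[n]\to0,\qquad 0\to A[n]\to A[mn]\xrightarrow{\pi\mu}A[m]\to0,$$
where $\mu$ is multiplication by $m$. The triple $(\iota,\mathrm{id},\pi)$ maps the first sequence to the second. Hence $\iota\partial_m=\partial_n\pi$, that is, $\psi\phi=0$. The target of $\phi$ is killed by $m$, so $\phi\circ m=0$.

Suppose that $\phi(z)=0$. Since $\partial_mz=0$, we have $z=\mu u$ with $u\in H^1(K,A[mn])$. Since $\pi\mu u=0$, the class $u$ comes from some $z'\in H^1(K,A[n])$. Then $z=mz'$.

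Suppose that $\psi(x,y)=0$. Then $\iota y=\partial_nx$ vanishes in $H^2(K,A[mn])$, so $y=\partial_mz_0$ for some $z_0$. Now $\partial_n(x-\pi z_0)=\partial_nx-\iota y=0$, so $x-\pi z_0=\pi\mu u$ for some $u$. Thus $(x,y)=\phi(z_0+\mu u)$. ∎

### Proof of Theorem A

If $R\in A(k_v)$ and $\delta_nR\in mH^1(k_v,A[n])$, then $\delta_mR=\pi\delta_nR=0$, so $R\in mA(k_v)$. Almost all components of an element of $P_n$ are Kummer classes. Therefore
$$L_n\cap mP_n=mL_n,\qquad P_n\cap m\prod_vH^1(k_v,A[n])=mP_n.\tag{3.1}$$

Write $B=H^1(k,A[n])$ and $N=\beta^{-1}(mP_n)$. By (3.1) and Lemma 3.1 over each $k_v$, we have $N=\phi^{-1}(X_m\oplus Y_m)$. By Lemma 3.1 over $k$, the map $\phi$ induces an isomorphism
$$N/mB\cong\ker(\psi:X_m\oplus Y_m\to Y_n).$$
On the other hand, $\beta$ induces an isomorphism $N/(mB+X_n)\cong\mathrm{Ob}_{n,m}$. This proves the first assertion. With (F5), it gives (1)⇔(2).

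We now prove (1)⇒(3). Fix $m\mid n$. If $\beta z\in mP_n+L_n$, then $\phi(z)$ lies in the finite group $\mathrm{Sel}_m(A)\oplus Y_m$. Since $\ker\phi=mB$, the group
$$\bigl(I_n\cap(mP_n+L_n)\bigr)/mI_n$$
is finite.

By (3.1), $mP_n$ meets the open subgroup $L_n$ in a compact set, so $mP_n$ is closed. Hence $mP_n=\bigcap_U(mP_n+U)$, where $U$ runs over the open subgroups of the profinite group $L_n$. By the finiteness just shown, every sufficiently small $U$ satisfies
$$I_n\cap(mP_n+U)=I_n\cap mP_n=mI_n.$$

Choose one $U$ that works for all $m\mid n$. The case $m=n$ shows that $I_n$ embeds in $P_n/U$, and (F5) shows that its image is a direct summand. We obtain a retraction $P_n\to I_n$ with open kernel. This kernel is isomorphic to $P_n/I_n$, so it is compact.

Finally, dualising a topological decomposition $P_n=I_n\oplus C$ gives $P_n^t=I_n^t\oplus C^\perp$. So (3)⇒(4). Thus (1)⇒(4), and (4)⇒(1) follows by symmetry. ∎

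### Proof of Corollary B

(1) Let $(x,y)\in\ker\psi$. After subtracting an element of $\phi(X_n)$, we may assume that $x=0$. Then $\iota y=0$. The map $\iota:Y_m\to Y_n$ is dual to the surjection $X_n^t\to X_m^t$, so $y=0$. The last assertion follows by decomposing into primary parts.

(2) The outer terms of $(*)$ vanish, by (F2).

(3) By (F2) and (F3), we have $\phi(z)=(\pi z,\langle z,\cdot\rangle_{\rm CT})$ and $\psi(x,y)=\langle x,\cdot\rangle_{\rm CT}-y\circ\pi$. By antisymmetry, $-\psi$ is the transpose of $\phi$. So the two images have the same order. The middle group has order $(\#X_m)^2$, and the formula follows. ∎

## 4. Proof of Theorem C

Both "if" statements follow from Corollary B(1) and (F4). For the converses we use the following lemma, whose cocycle argument is that of Sah's lemma.

**Lemma 4.1.** *Let $E$ be an elliptic curve over a number field $k$, and let $G=\mathrm{Gal}(k(E[p^3])/k)$. Suppose that:*

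- *(a) some $R\in E(k)\setminus p^2E(k)$ lies in $p^2E(k_v)$ for every $v$;*
- *(b) some central element $g\in G$ acts on $E[p^2]$ as a scalar different from $1$.*

*Then $I_n$ is not a direct summand for any $n$ divisible by $p^3$. If $E[p]\subset E(k)$, the centrality in (b) is automatic.*

*Proof.* The class $x=\delta_{p^2}R$ is a nonzero element of $X_{p^2}$, and $\psi(x,0)=0$ by (F1). Suppose that $I_n$ is a direct summand. By Theorem A, $x$ lifts to $X_n$. Hence $x=\pi z$ for some $z\in X_{p^3}$.

By Chebotarev's theorem, $z$ is inflated from $G$ and is trivial on every cyclic subgroup of $G$. Represent it by a cocycle with $z(g)=0$. For every $h\in G$, the relation $gh=hg$ gives
$$(g-1)z(h)=(h-1)z(g)=0.$$
Since $g$ fixes no point of order $p^2$, the cocycle takes values in $E[p]$. So $\pi z=0$, a contradiction.

For the last claim, matrices of the forms $\lambda+p^2u$, with $\lambda$ scalar, and $1+pu'$ commute modulo $p^3$. ∎

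It remains to satisfy (a) and (b) over $\mathbb Q$ for $p=2,3$, and over some number field for each $p\ge5$.

**The case $p=2$.** We follow the method of [DZ1] and [Cr2], with a curve chosen to satisfy (b) as well. Take
$$E:y^2=x(x-2)(x+32),\qquad R_0=(18,120),\quad T_1=(0,0),\quad T_2=(2,0).$$
The Weil pairings with $T_1$ and $T_2$ identify $H^1(K,E[2])$ with $(K^\times/K^{\times2})^2$. The usual descent formulas [Si, X.1.4] give
$$\delta_2T_1=(-1,-2),\qquad\delta_2T_2=(2,17),\qquad\delta_2R_0=(2,1).$$
So the image of $R_0+E[2]$ consists of
$$(2,1),\quad(-2,-2),\quad(1,17),\quad(-1,-34).$$

None of these is trivial over $\mathbb Q$, but one is trivial over each completion. Indeed, $17$ is a square in $\mathbb R$ and $\mathbb Q_2$, and $2$ is a square in $\mathbb Q_{17}$. At any other prime, if $2$, $-2$ and $17$ are all nonsquares, then $-1$ and $-34$ are squares. Thus $R=2R_0$ satisfies (a).

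Let $g$ fix $\sqrt{-1}$ and $\sqrt{17}$ and negate $\sqrt2$. The formulas show that $(\delta_2T_j)(g)=T_j$ for $j=1,2$. So $g$ acts on $E[4]$ as the scalar $3$, which gives (b).

**The case $p=3$.** Creutz [Cr2, Proposition 5.1] proved that $E:x^3+y^3+30z^3=0$ satisfies (a) over $\mathbb Q$. Cubing is bijective on $\mathbb F_{11}$, so $\#E(\mathbb F_{11})=12$ and Frobenius at $11$ has trace $0$. Its square acts on $E[27]$ as the scalar $-11$. Since $-11\not\equiv1\pmod9$, this gives (b).

**The case $p\ge5$.** By Hilbert irreducibility, choose $E/\mathbb Q$ with surjective Galois representation modulo $p^2$. Let $U\subset M_2(\mathbb F_p)$ be a subfield with $p^2$ elements. Let $F\subset\mathbb Q(E[p^2])$ be the fixed field of $\Gamma=1+pU$. Then $E[p]\subset E(F)$.

Each of the $p^4$ homomorphisms $\Gamma\to E[p]$ is a cocycle with values in $E[p^2]$. It is a coboundary on every cyclic subgroup, because $(\gamma-1)E[p^2]=E[p]$ for all $\gamma\ne1$. There are only $p^2$ coboundaries on $\Gamma$. So some nonzero class $\xi\in H^1(\Gamma,E[p^2])$ is trivial on all cyclic subgroups.

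By [DZ2, Corollary 1], in the form [GGGR, Lemma 3.4], there is a finite extension $k/F$ such that:

- $k$ is linearly disjoint from $F(E[p^2])$ over $F$;
- $k(E[p^2])/k$ is everywhere unramified;
- $\xi=\delta_{p^2}R$ over $k$, for some $R\in E(k)$.

The Galois group of $k(E[p^2])/k$ is still $\Gamma$, and all its decomposition groups are cyclic. So $R$ satisfies (a). The scalar $1+p\in\Gamma$ gives (b). ∎

## 5. Proof of Theorem D

The first lemma is what allows us to treat even $n$.

**Lemma 5.1.** *If $x\in P_n$ and $mx=0$, then $mQ(x)=0$.*

*Proof.* We may assume that $m\mid n$ and work at one place $v$. The group $\mathcal G_m$ acts on the $m$-dimensional space of sections of $\mathcal O(m\cdot O)$, with $\mathbb G_{\rm m}$ acting by scalars. The determinant splits the pushout of $\mathcal G_m$ along the $m$-th power map. Hence $mq_m=0$.

Taking $(n/m)$-th tensor powers gives a homomorphism $\mathcal G_m\to\mathcal G_n$. It lies over $\iota$ and is the $(n/m)$-th power map on $\mathbb G_{\rm m}$. Hence $q_n(\iota y)=(n/m)q_m(y)$.

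The image of $x$ in $H^1(k_v,E)$ is killed by $m$. So $x=\iota y+\ell$, where $y\in H^1(k_v,E[m])$ and $\ell$ is a Kummer class. Then $q_n(x)=(n/m)q_m(y)+\langle\iota y,\ell\rangle$, and $m$ kills both terms. ∎

**Lemma 5.2.** *Let $M$ be $P_n$ or a finite orthogonal summand of $P_n$. Let $J\subset M$ be a discrete maximal isotropic subgroup with a compact open complement $C$. Then $J$ has a compact open maximal isotropic complement.*

*Proof.* Annihilators are taken in $M$. The restriction $Q|_C$ factors through the quotient of $C$ by the open subgroup $C\cap C^\perp\cap L_n$. Write this finite quotient as $\bigoplus\langle e_i\rangle$. Define a bilinear form $b$ on it by
$$b(e_i,e_i)=Q(e_i),\qquad b(e_i,e_j)=\langle e_i,e_j\rangle\ \ (i<j),\qquad b(e_i,e_j)=0\ \ (i>j).$$
For this to be well defined, the order of $e_i$ must kill $Q(e_i)$. We arrange this by passing to a larger finite quotient.

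The discrete group $C^\vee$ is killed by $n$, so it is a direct sum of cyclic groups. Hence $C$ is a product of finite cyclic groups. The open subgroup above contains the product of all but finitely many factors. Take the $e_i$ to be generators of the remaining factors. They have the same order in $C$ as in the quotient, so Lemma 5.1 applies. We obtain a continuous bilinear form $b$ on $C$ with $b(c,c)=Q(c)$.

The pairing identifies $J$ with $(M/J)^\vee=C^\vee$. So there is a continuous homomorphism $h:C\to J$ with $\langle h(c),c'\rangle=b(c,c')$. The subgroup $C'=\{c-h(c):c\in C\}$ is a compact open complement of $J$, and
$$Q(c-h(c))=Q(c)-b(c,c)=0.$$
Finally, $C'^\perp=C'\oplus(C'^\perp\cap J)=C'$. ∎

Part (1) of Theorem D follows from Theorem A and Lemma 5.2.

### Part (2): sufficiency

Write $P,L,I$ for $P_n,L_n,I_n$, and put $S=L\cap I\cong\mathrm{Sel}_n(E)$.

Since $E(k)[n]$ is free, the map $m:E(k)[n]\to E(k)[n/m]$ is onto for every $m\mid n$. So $\iota:H^1(k,E[m])\to H^1(k,E[n])$ is injective for every $m\mid n$. Its image is the kernel of the map to $H^1(k,E[n/m])$. That group also injects into $H^1(k,E[n])$, so the image is $H^1(k,E[n])[m]$. Consequently,
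$$I[m]=\iota I_m,\qquad S[m]=\beta\iota\,\mathrm{Sel}_m(E).\tag{5.1}$$

**Step 1: a free submodule of $L$ containing $S$.** Write $S=\bigoplus_{i=1}^d\langle s_i\rangle$, with $s_i$ of order $m_i>1$. By (5.1), $d=\dim\mathrm{Sel}_p(E)$, and $s_i=\beta\iota\sigma_i$ for some $\sigma_i\in\mathrm{Sel}_{m_i}(E)$. Choose $R_i\in E(\mathbf A)$ with $\beta\sigma_i=\delta_{m_i}R_i$, and put $z_i=\delta_nR_i$.

Then $(n/m_i)z_i=s_i$, so the elements $(n/p)z_i$ form a basis of $S[p]$. Hence $Z_0=\langle z_1,\dots,z_d\rangle\subset L$ is free of rank $d$ and contains $S$.

The image of $z_i$ under $\pi:P_n\to P_p$ is the localisation of the image of $\sigma_i$, so it lies in $I_p$. By adjointness, (5.1) and the isotropy of $I_p$, we get
$$Z_0\perp I[p].\tag{5.2}$$

Choose an open subgroup $U\subset L$ with $U\cap Z_0=0$. By (F5), $Z_0$ is a direct summand of $L/U$. This gives $L=Z_0\oplus L'$ with $L'$ open.

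**Step 2: a free submodule of $I$ containing $S$.** Put $W=I\cap L'^\perp$. The open subgroups $I+L$ and $I+L'^\perp$ have annihilators $S$ and $I\cap L'=0$, respectively. So the first has index $\#S$ in $P$, and the second equals $P$. We obtain an exact sequence
$$0\to S\to W\to L'^\perp/L\to P/(I+L)\to0.$$
It follows that $\#W=[L'^\perp:L]=[L:L']=n^d$.

By (5.2), $W[p]$ is orthogonal to $Z_0+L'=L$, so $W[p]\subset S[p]$. Thus $W$ is generated by at most $d$ elements. Having order $n^d$, it is free of rank $d$.

**Step 3: the decomposition.** By (F5), write $I=W\oplus I'$. Then $P=L'^\perp\oplus I'$, and this sum is topological because $L'^\perp$ is open. Dualising gives $P=L'\oplus I'^\perp$. Put
$$V=L'^\perp\cap I'^\perp,\qquad Z=L\cap I'^\perp.$$
Since $L'\subset L\subset L'^\perp$, we have $L'^\perp=L'\oplus V$ and $L=L'\oplus Z$. Hence $P=V\perp(L'\oplus I')$, and $V$ is nondegenerate of order $n^{2d}$.

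Both $Z\cong Z_0$ and $W$ are free isotropic submodules of $V$ of order $n^d$, so they are maximal isotropic. By (F5) and Lemma 5.2, $Z$ has a maximal isotropic complement in $V$. This complement is dual to $Z$. In dual bases, $Q|_V=\frac1n\sum x_iy_i$.

### Part (2): necessity

Suppose that a free normal form exists. Then $I_n$ is a direct summand, so $X_{n/p}=0$ by Corollary B(2).

Let $T\in E(k)[p]$. Then $\beta\delta_nT\in(Z\cap W)[p]\subset(n/p)Z$. Applying $\pi:P_n\to P_{n/p}$ gives $\beta\delta_{n/p}T=0$. Hence $T\in(n/p)E(k)$. So $E(k)[p]=(n/p)E(k)[n]$, which means that $E(k)[n]$ is free. ∎

## 6. Proof of Theorem E

The proof compares divisible subgroups. For related work on divisible elements of Weil–Châtelet groups, see [ÇS].

By hypothesis, $I_\infty\cong H^1(k,A[p^\infty])$. This subgroup is pure in $P_\infty$, because each $I_{p^r}$ is pure in $P_{p^r}$. Put $C=P_\infty/I_\infty$. By (F1), there is an exact sequence
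$$0\to A(\mathbf A)\otimes\mathbb Q_p/\mathbb Z_p\to P_\infty\xrightarrow{\lambda}\mathcal H\to0,\qquad\mathcal H=\bigoplus_vH^1(k_v,A)[p^\infty].$$
By (F2), the dual of $\mathcal H$ is
$$G=\varprojlim L^t_{p^r}=\prod_vG_v,\qquad G_v=\varprojlim A^t(k_v)/p^r.$$

The torsion subgroup of $G_v$ is finite and is the image of $A^t(k_v)[p^\infty]$. For archimedean $v$, this holds because $A^t(k_v)$ is the product of a compact torus and a finite group. For nonarchimedean $v$, $G_v$ is the pro-$p$ part of $A^t(k_v)$. Some open subgroup of $G_v$ meets the finite group $G_v[p]$ trivially and is therefore torsion-free.

Let $\mathcal D_v\subset H^1(k_v,A)[p^\infty]$ be the annihilator of $(G_v)_{\rm tors}$. It is divisible and of finite index. Put $\mathcal D=\bigoplus\mathcal D_v$ and $D=\lambda^{-1}(\mathcal D)$. Then $D$ is divisible, and $P_\infty/D$ is a direct sum of finite groups. So $D$ is the maximal divisible subgroup of $P_\infty$.

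**Step 1: the structure of $C$.** Let $F=A^t(k)[p^\infty]$. This finite group embeds in $G$. We claim that $(C/p^aC)^\vee=F[p^a]$ for every $a$.

A character of $P_\infty$ killed by $p^a$ vanishes on the divisible group $\ker\lambda$. So it is an element $\tau=(\tau_r)\in G[p^a]$. It kills $I_\infty$ if and only if $\tau_r\in I^t_{p^r}$ for all $r$. Elements of $F[p^a]$ have this property.

Conversely, suppose that $\tau_r=\beta y_r$ for all $r$. At level $p^{r+a}$ we have $\iota\tau_r=p^a\tau_{r+a}=0$. Since $\beta^t_{p^{r+a}}$ is injective, $\iota y_r=0$. By (F1), $y_r=\delta_{p^r}f_r$ with $f_r\in F[p^a]$. Some value $f$ occurs for infinitely many $r$, and then $\tau=f$. This proves the claim.

It follows that $C_0=p^aC$ is independent of $a$ for large $a$, and hence is divisible. So $C=C_0\oplus C_1$ with $C_1\cong F^\vee$. The group $D$ maps into $C_0$.

**Step 2: $I_\infty$ is a direct summand if and only if $D[p]\to C_0[p]$ is onto.** A section $C\to P_\infty$ maps $C_0$ into $D$, which proves necessity.

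Conversely, choose a subspace $N\subset D[p]$ that maps isomorphically onto $C_0[p]$. Choose a divisible subgroup $D'\subset D$ with $D'[p]=N$. The map $D'\to C_0$ is injective. Its image is divisible and contains $C_0[p]$, so the map is an isomorphism. By purity, generators of the cyclic factors of $C_1$ lift to elements of the same order. Together these lifts define a section.

**Step 3: the cokernel.** By purity, $C[p]=P_\infty[p]/I_\infty[p]$. Since $\ker\lambda$ is divisible, $\lambda$ maps $P_\infty[p]$ onto $\mathcal H[p]=P_p/L_p$ and $D[p]$ onto $\mathcal D[p]$. Also, $I_p$ maps onto $I_\infty[p]$. Let $D_1\subset P_p$ be the preimage of $\mathcal D[p]$, which is an open subgroup. Then
$$C[p]/\operatorname{im}D[p]\cong P_p/(D_1+I_p).$$
The dual of this group is $I_p^t\cap D_1^\perp$. By the definition of $\mathcal D_v$,
$$D_1^\perp=\prod_v\delta_p\bigl(A^t(k_v)[p^\infty]\bigr).$$

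For every field $K\supset k$ there is an exact sequence
$$0\to A^t(K)[p^\infty]/p\xrightarrow{\delta_p}H^1(K,A^t[p])\to H^1(K,A^t[p^\infty])[p]\to0.$$
Since $\beta_p^t$ is injective, $I_p^t\cap D_1^\perp$ is therefore isomorphic to the preimage of $R_p(A^t)[p]$ in $H^1(k,A^t[p])$. This preimage lies in $\mathrm{Sel}_p(A^t)$, so it is finite. Its order is $\#(F/p)\cdot\#R_p(A^t)[p]$. As $\#C_1[p]=\#(F/p)$, we conclude that
$$\#\operatorname{coker}\bigl(D[p]\to C_0[p]\bigr)=\#R_p(A^t)[p].$$
Together with Step 2, this proves the criterion.

**Step 4: densities.** Fix $p$. For 100% of elliptic curves $E/\mathbb Q$, the hypothesis of the theorem holds [GGGR, Remark 2.8] and $E(\mathbb Q)[p]=0$. For these curves, $\mathrm{Sel}_p(E)=\mathrm{Sel}_{p^\infty}(E)[p]$. The group $E(\mathbb Q_v)\otimes\mathbb Q_p/\mathbb Z_p$ is zero for $v\neq p$ and is $\mathbb Q_p/\mathbb Z_p$ for $v=p$. So $R_p(E)[p]$ has codimension at most $1$ in $\mathrm{Sel}_p(E)$. Thus splitting holds if $\mathrm{Sel}_p(E)=0$, and fails if $\dim\mathrm{Sel}_p(E)\ge2$.

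A positive proportion of curves have $\mathrm{Sel}_3(E)=0$. This is how Bhargava and Shankar prove their rank zero theorem [BS2].

For $p=2$, put $s=\#\mathrm{Sel}_2(E)$. Its mean is $3$ [BS1], and its second moment is at most $15$ [BSS, Theorem 1.1]. So $s-2$ has mean $1$ and second moment at most $7$. Also $s-2\le0$ unless $s\ge4$. By the Cauchy–Schwarz inequality, the curves with $s\ge4$ have lower density at least $1/7$. ∎

## 7. A splitting caused by the Cassels–Tate pairing

Let $k=\mathbb Q(i)$ and $\Delta=-8(2+i)(10+i)$. Put
$$(a,b,c)=\Delta\cdot(8,\ 2+i,\ -10-i),\qquad e=\Delta^2.$$
Then $a+b+c=0$ and $abc=e^2$.

**Proposition 7.1.** *For $E:y^2=x(x+a)(x-c)$, we have $X_4\cong(\mathbb Z/2)^2$, the map $\pi:X_8\to X_4$ is zero, and $I_8$ is a direct summand of $P_8$.*

*Proof.* The elements $2+i$ and $10+i$ are primes of norms $5$ and $101$. Modulo squares,
$$a\sim1+\frac8{2+i},\qquad b\sim8(10+i),\qquad c\sim8(2+i).$$
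So $a$ is a square at $1+i$, $b$ is a square at $2+i$, and $c$ is a square at $10+i$. At every other finite place, all three have even valuation and their product is a square, so one of them is a square. Hence the biquadratic extension $K=k(\sqrt a,\sqrt b)$ has cyclic decomposition groups. Let $\Gamma=\mathrm{Gal}(K/k)$.

**The group $X_4$.** The differences of the roots of the cubic are $\pm a,\pm b,\pm c$. So the halves of any nonzero $T\in E[2]$ generate $K$, and $\delta_2T$ is an isomorphism $\Gamma\to E[2]$. For each $\gamma\ne1$, the map $T\mapsto(\delta_2T)(\gamma)$ is therefore bijective. Hence every $\xi\in\mathrm{Hom}(\Gamma,E[2])$ lies everywhere locally in $\delta_2E[2]$, and so $\iota\xi\in X_4$.

Conversely, since $X_2=0$, each element of $X_4$ has the form $\iota\xi$, with $\xi$ everywhere locally in $\delta_2E[2]$. By Chebotarev's theorem, such a $\xi$ factors through $\Gamma$. Thus
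$$X_4\cong\mathrm{Hom}(\Gamma,E[2])/\delta_2E[2]\cong(\mathbb Z/2)^2.$$

**The pairing on $X_4$.** Let $\chi_a,\chi_b$ be the quadratic characters attached to $a,b$. By [Si, Example X.3.7], the class $\chi_b\otimes(0,0)$ defines the torsor
$$\mathcal C:\ w^2=b-2(a-c)z^2+bz^4.$$
Put $f=2ac+ew$ and $\bar f=2ac-ew$. Then
$$f+\bar f=4ac,\qquad f\bar f=-ac\,(bz^2-a+c)^2,$$
and $f$ has double poles at infinity. So $\operatorname{div}f=2\mathfrak d$ for a $k$-rational divisor $\mathfrak d$, whose class is some $T\in E[2]$.

We use the homogeneous space definition of the Cassels–Tate pairing [PS], written multiplicatively. The pairing of $\chi_b\otimes(0,0)$ with $\chi_a\otimes T$ is the product of Hilbert symbols $\prod_v(a,f(y_v))_v$. Here $y_v\in\mathcal C(k_v)$ is any point outside the support of $\mathfrak d$. There are three cases.

- If $a$ is a square in $k_v$, the symbol is $1$.
- If $c$ is a square, take $y_v=(z,w)=(i,2\sqrt{-c})$ and put $t=ew/(2c)$. Then $t^2=-ab$ and
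$$f=2c(a+t)=\frac ca\bigl((a+t)^2-ac\bigr).$$
This is a norm from $k_v(\sqrt a)$, because $c$ and $-1$ are squares. The symbol is $1$.
- If $b$ is a square, take $y_v=(0,\sqrt b)$ and put $\nu=e/(aw)$. Then $\nu^2=c/a$, $f=-a^2\nu(1-\nu)^2$ and $a\sim1+\nu^2$. The relations $(1\pm i\nu,\mp i\nu)_v=1$ give
$$(a,f)_v=(1+i\nu,\nu)_v\,(1-i\nu,\nu)_v=(a,i)_v.$$

The symbol $(a,i)_v$ is trivial away from $2+i$ and $10+i$. Of these two places, $b$ is a square only at $2+i$. There $a$ has odd valuation and $i\equiv3$ is a nonsquare in $\mathbb F_5$, so the symbol is $-1$. The alternating pairing on $X_4\cong(\mathbb Z/2)^2$ is therefore nonzero, and hence nondegenerate.

**Conclusion.** Take $(n,m)=(8,4)$. For $x\in X_4$,
$$\phi(\iota x)=(2x,\langle x,\cdot\rangle_{\rm CT})=(0,\langle x,\cdot\rangle_{\rm CT}).$$
So $\phi(X_8)\supset0\oplus X_4^\vee$. Corollary B(3) forces equality and gives $\mathrm{Ob}_{8,4}=0$. In particular, $\pi(X_8)=0$. The groups $\mathrm{Ob}_{8,1}$ and $\mathrm{Ob}_{8,8}$ vanish by definition, and $\mathrm{Ob}_{8,2}=0$ by (F4). So $I_8$ is a direct summand. ∎
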